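\documentclass[a4paper,oneside,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\Pg}{\mathbf{P}}
\newcommand{\Eg}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cl}{\mathcal{C}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\D}{\partial\mathcal{H}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\ms}{\mathsf{s}}
\newcommand{\mJ}{\mathsf{J}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ai}{\operatorname{Ai}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rmk}[theo]{Remark}
\renewcommand{\thesubsection}{\alph{subsection})}

\begin{document}

\begin{center}
{\huge The exact law of a percolation hull on the UIPT}
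\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
For Bernoulli site percolation on the uniform infinite planar triangulation, with any parameter, we compute the joint law of the volume and the perimeter of the hull of the cluster of the origin. At criticality, Gorny, Maurel-Segala and Singh~\cite{GMS} found the tails of these two variables up to constant factors. We obtain equivalents with explicit constants for their point probabilities, together with a joint local limit theorem. We also give equivalents off criticality, throughout the near-critical regime, and for the critical half-plane model.
\end{abstract}
\bigskip

\section{Introduction}

The hull of a percolation cluster is the region that it cuts off from infinity. On the Uniform Infinite Planar Triangulation (UIPT) of Angel and Schramm~\cite{AS}, hulls have mostly been studied by the peeling process, which yields critical exponents but loses constant factors. We show here that the joint law of the volume and the perimeter of the hull is given by an exact formula, and we deduce sharp asymptotics on both sides of the phase transition and across it.
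\medskip

\textbf{The UIPT.} As in~\cite{GMS}, our triangulations are of type II: they may have multiple edges but no loops. They are rooted at an oriented edge, whose origin is the root vertex. The UIPT is the local limit of uniform rooted triangulations of the sphere as their size grows. It is almost surely one-ended.
\medskip

\textbf{Percolation on the UIPT.} Let $p\in(0,1)$. The root vertex is colored red, and every other vertex is independently red with probability $p$ and blue otherwise. We write $\Pg$ for the annealed law and $\Cl$ for the red cluster of the root vertex. Angel~\cite{Ang03} proved that $\Cl$ is almost surely finite if and only if $p\leq1/2$. When $\Cl$ is finite, its hull $\Hl$ is the complement of the infinite component left by removing $\Cl$. The volume $|\Hl|$ is its number of vertices, and the perimeter $|\D|$ is the number of edges with exactly one end in $\Hl$. Both are set to $\infty$ when $\Cl$ is infinite.

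The main theorem of Gorny, Maurel-Segala and Singh~\cite{GMS} states that, for $p=1/2$,
\begin{equation}\label{GMSresult}
\Pg(|\Hl|>n)\asymp n^{-1/8}\qquad\text{and}\qquad\Pg(|\D|>n)\asymp n^{-1/6}.
\end{equation}
They expected true equivalents to hold. Our first result proves this in local form. Set
\[
C_v=\frac{2^{14/3}\,\Gamma(5/6)}{3^{11/8}\sqrt\pi\,\Gamma(1/3)\,\Gamma(7/8)}\approx1.223,
\qquad
C_\partial=\frac{2^{9/2}}{3^{13/12}\sqrt\pi\,\Gamma(1/3)}\approx1.449.
\]

\begin{theo}\label{thCrit}
Let $p=1/2$. As $n\to\infty$,
\[
\Pg(|\Hl|=n)\sim\frac{C_v}{8}\,n^{-9/8}\qquad\text{and}\qquad\Pg(|\D|=n)\sim\frac{C_\partial}{6}\,n^{-7/6}.
\]
In particular $\Pg(|\Hl|>n)\sim C_v\,n^{-1/8}$ and $\Pg(|\D|>n)\sim C_\partial\,n^{-1/6}$. Moreover
\begin{equation}\label{LLT}
\sup_{v\geq1}\Big|\,n^{4/3}\,\Pg\big(|\Hl|=v\,\big|\,|\D|=n\big)-f_{3/4}\big(v\,n^{-4/3}\big)\Big|\longrightarrow0,
\end{equation}
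where $f_{3/4}$ is the stable density on $(0,\infty)$ with Laplace transform $u\mapsto\exp(-2\cdot3^{-7/4}u^{3/4})$.
\end{theo}

For general $p$, the natural parameter is the number $\nu\in(-\frac12,\frac12)$ defined by
\[
\eps:=2p-1=3\nu-4\nu^3 .
\]
With $\Ai$ the Airy function, we put $\kappa=2^{7/2}\,3^{-7/4}\,\pi^{-1/2}$ and
\begin{equation}\label{defPsi}
\Psi(\mu)=-e^{\frac23|\mu|^3}\big(\Ai'(\mu^2)+\mu\Ai(\mu^2)\big),
\qquad
\gamma_\nu(\delta)=\tfrac23|\nu|^3+\nu\delta+\tfrac23(\nu^2+\delta)^{3/2}.
\end{equation}
A second scaling function $\Phi$ is given by the explicit integral~\eqref{defPhi}. Both $\Phi$ and $\Psi$ are continuous and positive on $\R$.

\begin{theo}\label{thAll}
Let $\rho=1-\frac43|\nu|^3$.
\begin{enumerate}
\item[(i)] For $p\neq1/2$, there are constants $c_v(p),c_\partial(p)>0$ such that, locally uniformly in $p$,
\begin{align*}
\Pg(|\Hl|=n)&\sim c_v(p)\,n^{-5/2},&\Pg(|\D|=n)&\sim c_\partial(p)\,\rho^n n^{-1}&&\text{if }p<1/2,\\
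\Pg(|\Hl|=n)&\sim c_v(p)\,n^{-3/2},&\Pg(|\D|=n)&\sim c_\partial(p)\,\rho^n n^{-2}&&\text{if }p>1/2.
\end{align*}
\item[(ii)] If $n\to\infty$ and $p\to1/2$, with no relation imposed between them, then
\[
\Pg(|\Hl|=n)\sim n^{-9/8}\,\Phi(\nu n^{1/4})
\qquad\text{and}\qquad
\Pg(|\D|=n)\sim\kappa\,\rho^n\,n^{-7/6}\,\Psi(\nu n^{1/3}).
\]
\item[(iii)] If $n\to\infty$ and $\nu n^{1/3}\to\mu\in\R$, then for every $u\geq0$,
\[
\Eg\big[e^{-u|\Hl|/n^{4/3}}\,\big|\,|\D|=n\big]\longrightarrow\exp\big(\gamma_\mu(0)-\gamma_\mu(\sqrt{u/3})\big).
\]
\end{enumerate}
\end{theo}

Items (i) and (ii) together give an equivalent along every sequence of parameters that converges in $(0,1)$. The subcritical hull has a polynomial tail, although the cluster itself has an exponential one (see~\cite{BCM} for type I).

The prediction of~\cite{GMS} also covered the uniform infinite half-plane triangulation (UIHPT), for which Angel and Curien~\cite{AC} had obtained tails $n^{-1/4+o(1)}$ for the volume and $\asymp n^{-1/3}$ for the perimeter. Let $\Pg^+$ be the law of critical percolation on the UIHPT, with a red root vertex and all other boundary vertices blue. We define $\Hl$ and $\D$ as above.

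\begin{theo}\label{thHalf}
As $n\to\infty$,
\[
\Pg^+(|\Hl|=n)\sim\frac{3^{7/4}\,\Gamma(2/3)}{4\sqrt\pi\,\Gamma(1/6)\,\Gamma(3/4)}\,n^{-5/4}
\qquad\text{and}\qquad
\Pg^+(|\D|=n)\sim\frac{2\cdot3^{1/3}}{\Gamma(1/3)^2}\,n^{-4/3}.
\]
\end{theo}

Several sharp results are known for related quantities. Curien and Kortchemski~\cite{CK} found the local exponent $4/3$ for the boundary of the cluster along the interface crossing the root edge. Bernardi, Curien and Miermont~\cite{BCM} analysed the cluster of a finite Boltzmann triangulation for all $p$. The closest work is that of M\'enard~\cite{Men}, on the type I UIPT (see~\cite{AM} for the Ising model). He computed $\Pg(|\Cl|=\infty)$ and proved that $\Pg(|\Cl|\geq n)\sim c\,n^{-1/7}$ at criticality, with the exponent conjectured in~\cite{GMS}. His perimeter, with exponent $4/3$ again, is the degree of the root face of $\Cl$, which need not be the face containing infinity. As far as we know, \eqref{GMSresult} had not been improved.

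We use the necklace and gasket decompositions of Borot, Bouttier and Guitter~\cite{BBG}, in the form given for percolation in~\cite{CK,BCM}. The plan of combining them with a rational parametrization to reach an integral formula on the UIPT is that of~\cite{Men}. The main new step is Proposition~\ref{propCorners}, which counts the possible positions of the root in a hull of given volume and perimeter. This count involves only the moments of a semicircle law and the weights of the hulls themselves. In the half-plane the root lies on the boundary of the hull and the semicircle is absent, which explains the different exponents.
\medskip

\textbf{Organization of the paper.} Section~\ref{secLaw} establishes the exact formula. The perimeter is studied in Section~\ref{secPer} and the volume in Section~\ref{secVol}. Section~\ref{secRest} deals with the joint limits and the half-plane. An appendix contains the estimates on a cubic equation used along the way. The letters $c,C$ denote positive constants that may change from line to line.

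\section{Decomposition of a percolation hull}\label{secLaw}

\subsection{Simple boundaries}

Let $g=2/27$. We need two facts from~\cite{AS}.

First, for $d\geq2$ and $0<z\leq1$, let $Z_d$ count the triangulations of a rooted simple $d$-gon with weight $gz$ per inner vertex, the single edge being included in $Z_2$. The series $F(u)=\sum_dZ_du^d$ satisfies Tutte's equation $uF=u^3+F^2+gz(F-Z_2u^2)$. If $gz=\theta(1-2\theta)^2$ with $\theta\in(0,\frac16]$, then $gzZ_2=\theta(1-3\theta)$. We write $\theta=(1-2\delta)/6$, so that
\[
z=1-3\delta^2-2\delta^3,\qquad\delta=\cos\big(\tfrac23\arcsin\sqrt z\big)-\tfrac12 .
\]
The function $\delta$ is analytic on $\CC\setminus[1,\infty)$, where $\Re\delta\geq0$. Near $z=1$ it is an analytic function of $\sqrt{1-z}$, equivalent to $\sqrt{(1-z)/3}$. Solving the quadratic equation gives
\begin{equation}\label{param}
\frac{F(u)}u=\frac12-\frac{1+\delta}3\,s-\frac{1-2\delta}{3(1+s)}
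\qquad\text{for}\quad u=\frac{(1+\delta)^2}9(1-s^2),\quad0\leq s<1.
\end{equation}

Second, take a finite rooted loopless map with $v$ vertices whose faces are triangles, except for one hole bounded by a simple cycle of length $d$. The probability that the UIPT is obtained by filling this hole is
\begin{equation}\label{lawUIPT}
c_d\,g^{v-2},\qquad\text{where}\quad\sum_{d\geq2}c_du^d=\frac{u^2}{(1-9u)^{3/2}}.
\end{equation}

\subsection{Discs}

A \emph{red disc} of perimeter $k$ is a finite loopless colored map with an outer face of degree $k$, rooted at a corner of that face. The outer face need not be simple, its vertices are red, and the other faces are triangles. A single vertex is a disc of perimeter $0$. Red vertices have weight $w=pgz$ and blue vertices have weight $(1-p)gz$. Let $w_k$ be the total weight of the red discs of perimeter $k$, so that $w_0=w$ and $w_1=0$, and let
\[
W(x)=W_z(x)=\sum_{k\geq0}w_kx^{-k-1}.
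\]
A bar always indicates that $p$ is replaced by $1-p$. Thus $\bar W$ counts blue discs.

A disc with at least one edge consists of the block containing its first boundary edge, with a disc grafted at each boundary vertex of this block. Hence
\begin{equation}\label{blocks}
xW=w+F(W).
\end{equation}
By~\eqref{param}, $W=(1+\delta)^2(1-S^2)/9$, where $S$ is the inverse, with $S(\infty)=1$, of
\begin{align*}
X(s)&=\frac12-\frac{1+\delta}3\,s+\frac{1-2\delta}3\Big(\frac p{1-s}-\frac{1-p}{1+s}\Big)\\
&=\frac12+\frac{(1+\delta)s^3-3\delta s+(1-2\delta)\eps}{3(1-s^2)} .
\end{align*}

\begin{lem}\label{lemX}
Let $0<z\leq1$. The critical points of $X$ are real and satisfy $s_1<-1<s_2\leq0\leq s_3<1<s_4$. Put $a=a_z=X(s_4)$ and $b=b_z=X(s_3)$. The critical values are $a<b\leq1-\bar b<1-\bar a$. The function $S$ is analytic and non-zero on $\CC\setminus[a,b]$, it preserves the upper half-plane, and its boundary values on $(a,b)$ are not real.
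\end{lem}

\begin{proof}
The derivative $X'$ is negative at $\pm\infty$, tends to $+\infty$ at $\pm1$, and $X'(0)=-\delta\leq0$. This locates its four zeros. If $b\leq a$, then $b$ has two preimages in $(1,\infty)$ besides the double preimage $s_3$, which is impossible in degree $3$. The list of critical values follows, since $X$ decreases on $[s_2,s_3]$ and $\bar X(-s)=1-X(s)$.

The open half-planes contain no critical value, so $S$ continues to both. It also continues along $(b,\infty)$ and $(-\infty,a)$, which it maps increasingly onto $(s_3,1)$ and $(1,s_4)$. It takes no real value off the real line, so it preserves the upper half-plane. Its boundary values are non-real just to the right of $a$, and remain so until the next critical value.
\end{proof}

We record that
\begin{equation}\label{derivX}
\partial_\delta X(s)=\frac{s^3-3s-2\eps}{3(1-s^2)},
\qquad\text{and}\qquad X'(s)=-\frac{s}{1-s^2}\,\partial_\delta X(s)\quad\text{when }z=1.
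\end{equation}
So for $z=1$ the critical points are $0$, $-2\nu$ and $\nu\pm\sqrt{3-3\nu^2}$. With $\nu_+=\max(\nu,0)$, this gives
\begin{equation}\label{ab}
a_1=\tfrac12\big(1-\nu-\sqrt{3-3\nu^2}\big),\qquad b_1=\tfrac12+\nu-\tfrac43\nu_+^3,\qquad b_1+\bar b_1=\rho>|a_1+\bar a_1| .
\end{equation}
At $p=1/2$, the length $b_1-a_1$ equals $L:=\sqrt3/2$.

Let $J=\bar S+1/\bar S$, \emph{always taken at $z=1$}. This function is $2+O(y^{-2})$ at infinity. It is bounded except possibly at $\bar b_1$, where it is $O(|y-\bar b_1|^{-1/2})$. We define three densities, the last two possibly signed:
\[
\sigma_z(x)=\frac{8\sqrt{(b-x)(x-a)}}{\pi(b-a)^2},\qquad
\varrho_z(x)=-\frac{\Im W_z(x+i0)}{\pi w},\qquad
j(y)=-\frac{\Im J(y+i0)}\pi,
\]
for $x\in[a_z,b_z]$ and $y\in[\bar a_1,\bar b_1]$. By Cauchy's formula, $w_k=w\int x^k\varrho_z(x)dx$ and $J(y)=2+\int(y-t)^{-1}j(t)dt$. In particular $\int j=0$. Finally, put
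\[
M_n(f)=n\iint(x+y)^{n-1}f(x)\,j(y)\,dx\,dy .
\]

\begin{theo}\label{thExact}
For all $p\in(0,1)$, $z\in(0,1]$ and $n\geq2$,
\begin{equation}\label{exact}
\Eg\big[z^{|\Hl|};\,|\D|=n\big]=\frac z3\Big(M_{n-1}(\sigma_z)+M_n(\varrho_z)-M_{n-1}(\varrho_z)\Big).
\end{equation}
\end{theo}

For instance, the formula gives $\Pg(|\D|=2)=\frac2{27}(1-p)^2$. This is indeed the probability that the root vertex has degree $2$ and two blue neighbors.

\subsection{Counting the positions of the root}

We recall the necklace decomposition~\cite[Section 2.2]{CK}. An interface is a cycle of the dual map crossing only bicolored edges. Deleting these edges leaves a red disc and a blue disc, of perimeters $k$ and $l$ say, and the interface has length $k+l$. Its triangles form a \emph{necklace}: $k$ of them have two red corners and $l$ have one. Conversely, two rooted discs and one of the $\binom{k+l}k$ orderings of the triangles determine a triangulation with a distinguished edge on the interface. This is a bijection. It respects looplessness, since the added edges are bicolored.

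In a red disc, call a corner of a triangle \emph{good} if its vertex is joined to the boundary by a red path. Let $A_k$ be the total weight of the red discs of perimeter $k$ with a marked good corner. Let $\Sigma_k=\int x^k\sigma_z(x)dx$.

\begin{prop}\label{propCorners}
For $k\geq1$ and $0<z\leq1$, we have $A_k=k\,(w\Sigma_{k-1}-w_{k-1}-w_k)$.
\end{prop}

\begin{proof}
We work in the ring $\R((x))[[z]]$, and write $[\,\cdot\,]_-$ for the part with negative powers of $x$. There are finitely many discs with a given number of vertices, so this ring contains $W$ and $A=\sum_kA_kx^{-k-1}$, while $\bar W(1-x)\in\R[[x,z]]$. Primes denote derivatives in $x$.
\medskip

\textbf{\textit{An equation for the cluster.}} Give an extra weight $t$ to each good corner. The red cluster of the boundary is a loopless map with outer degree $k$. Each of its inner faces, of degree $d$ say, is either a triangle of the disc or is filled by a necklace and a blue disc. If the latter has perimeter $l$, there are $\binom{d+l-1}l$ necklaces, read from a fixed side of the face (see~\cite[Section 2.2]{BCM}). The cluster therefore carries a weight $w$ per vertex and a weight
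\[
q_d=t^3\mathbf 1_{\{d=3\}}+\sum_{l\geq0}\binom{d+l-1}l\,t^{2d+l}\,\bar w_l
\]
per inner face of degree $d$.

We now count the maps of outer degree $k\geq1$ in which the first boundary edge, and no other, is allowed to be a loop. Deleting this edge gives
\[
w_k+\alpha\,w_{k-1}=\sum_{i+i'=k-2}w_iw_{i'}+\sum_{d\geq1}q_d\,w_{k+d-2},
\]
where $\alpha$ is the weight of the inside of a loop, equal to $gzZ_2$ at $t=1$. With $Q=\sum_dq_dx^{d-1}$ and $V=x+\alpha-Q$, this says that
\begin{equation}\label{tutte}
P:=VW-W^2\quad\text{satisfies}\quad[P]_-=0.
\end{equation}

\textbf{\textit{Differentiation.}} From now on $t=1$, and a dot denotes $\partial_t$ at $t=1$. Thus $\dot W=A$. We have $Q=x^2+\bar W(1-x)$ and
\[
\dot Q=3x^2+\big((1+x)\bar W(1-x)\big)'=\big((1+x)Q\big)'-2x .
\]
Hence $\dot V=((1+x)V)'+\beta$, where $\beta=\dot\alpha-\alpha-1$ does not depend on $x$. Differentiating~\eqref{tutte} gives $[(V-2W)A+\dot VW]_-=0$. On the other hand, the series
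\[
(V-2W)\big((1+x)W\big)'+\big((1+x)V\big)'W=2P+(1+x)P'
\]
has no negative part either. By subtraction, $E:=A-((1+x)W)'$ satisfies
\begin{equation}\label{eqE}
\big[(V-2W)(2E-\beta)\big]_-=0 .
\end{equation}

\textbf{\textit{Factorization.}} This step is the classical one-cut argument, going back to Brown~\cite{Bro}. Since $a_z,b_z\to0$ as $z\downarrow0$, the function $V-2W$ is analytic for $\frac14<|x|<\frac34$ and $|z|$ small. Its square $V^2-4P$ has no negative part, so it is analytic near $(x,z)=(0,0)$. It equals $x^2(1-x)^2$ at $z=0$. By the Weierstrass preparation theorem,
\[
(V-2W)^2=U^2\Delta,\qquad\Delta=(x-m)^2-4r,
\]
where $U$ is a unit of $\R[[x,z]]$, $m,r\in z\R[[z]]$, and all these series converge. For small $z>0$, $W$ has square-root branch points at $a_z$ and $b_z$. These two points must therefore be the roots of $\Delta$. Consequently $\sqrt\Delta=x-m-2r\Sigma$, where $\Sigma=\sum_k\Sigma_kx^{-k-1}$.

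By~\eqref{eqE}, $\sqrt\Delta\,(2E-\beta)$ has no negative part. Since $A_0=A_1=w_1=0$, we have $E=wx^{-2}+O(x^{-3})$, so that
\[
\sqrt\Delta\,(2E-\beta)=-\beta(x-m)+2(w+r\beta)\,x^{-1}+O(x^{-2}).
\]
Only the first term on the right can be non-zero. Thus $r\beta=-w$ and
\[
E=\frac\beta2\Big(1-\frac{x-m}{\sqrt\Delta}\Big)=r\beta\,\Sigma'=-w\Sigma' .
\]
Extracting the coefficient of $x^{-k-1}$ proves the result for small $z$. A disc with $v$ vertices has at most $6v$ corners, so $A_k$ converges for $z<1$. The identity extends to $(0,1)$ by analyticity and to $z=1$ by monotone convergence.
\end{proof}

\begin{rmk}\label{rmkPos}
The proposition shows that each $\Sigma_k$ is a power series in $z$ with non-negative coefficients, and that $w\Sigma_k\geq w_k+w_{k+1}$. In particular $m=\Sigma_1>0$, so $|a_z|<b_z$. Also, $m$ and $r=\Sigma_2-\Sigma_1^2$ are analytic in the unit disc and continuous on its closure.
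\end{rmk}

\subsection{Proof of Theorem~\ref{thExact}}

When $\Cl$ is finite, $\Hl$ and its complement are connected, so the edges of $\D$ are those of an interface. Conversely, suppose that an interface bounds a finite red disc, and that the root vertex is joined to the boundary of this disc by a red path. Then this disc is the hull.

The blue side of the interface has exactly one infinite block. We replace this block by a hole, with weight $c_d$ if its perimeter is $d$. Let $w_l^\infty$ be the weight, at $z=1$, of the resulting blue discs of perimeter $l$ with one hole. Their generating function is obtained by differentiating the blue version of~\eqref{blocks} with respect to $F$, in the direction~\eqref{lawUIPT}. Since $x-F'(\bar W)=-\bar W/\bar W'$ and $1-9\bar W=\bar S^2$, we find
\begin{equation}\label{Winf}
\sum_lw_l^\infty y^{-l-1}=-\frac{\bar W\,\bar W'}{(1-9\bar W)^{3/2}}=-\frac2{81}J'(y),
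\quad\text{that is,}\quad w_l^\infty=\frac2{81}\int l\,y^{l-1}j(y)\,dy .
\end{equation}

We now count configurations with a distinguished edge of $\D$. Choosing the root amounts to choosing a corner at a vertex of $\Cl$. This is either a good corner of the red disc or one of the $2k+l$ red corners of the necklace. By~\eqref{lawUIPT}, and because the color of the root vertex is prescribed,
\begin{equation}\label{sumkl}
n\,\Eg\big[z^{|\Hl|};\,|\D|=n\big]=\frac1{pg^2}\sum_{k+l=n}\binom nk\big(A_k+(2k+l)w_k\big)\,w^\infty_l .
\end{equation}
By Proposition~\ref{propCorners}, $A_k+(2k+l)w_k=nw_k-kw_{k-1}+kw\Sigma_{k-1}$. We conclude using $k\binom nk=n\binom{n-1}{k-1}$, the binomial formula, and $\frac2{81}\cdot\frac w{pg^2}=\frac z3$.\qed

\section{The perimeter $\D$}\label{secPer}

We apply Laplace's method to~\eqref{exact} at $z=1$. Let $f$ be $\sigma_1$ or $\varrho_1$, and write $x=b_1-t$, $y=\bar b_1-t'$. By~\eqref{ab}, for large $n$ we have $|x+y|\leq\rho-n^{-2/3}$ unless $t,t'\leq n^{-2/3}$. Hence, locally uniformly in $p$,
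\begin{multline}\label{laplace}
M_n(f)=n\rho^{n-1}\iint_{[0,n^{-2/3}]^2}(1+o(1))\,e^{-n(t+t')/\rho}f(b_1-t)\,j(\bar b_1-t')\,dt\,dt'\\
+O\big(n\rho^ne^{-n^{1/3}}\big).
\end{multline}

\subsection{Off criticality}

For $p\neq1/2$, the functions $S$ and $\bar S$ have square-root singularities at $b_1$ and $\bar b_1$. If $p<1/2$, then $\bar S(\bar b_1)=0$ and $j(\bar b_1-t)\sim c\,t^{-1/2}$. If $p>1/2$, then $\bar S(\bar b_1)=2\nu\in(0,1)$ and $j(\bar b_1-t)\sim c\,t^{1/2}$. So $M_n(\sigma_1)$ is equivalent to $c\rho^nn^{-1}$ in the first case and to $c\rho^nn^{-2}$ in the second.

In both cases $\varrho_1/\sigma_1$ has a finite limit $\chi$ at $b_1$. By Remark~\ref{rmkPos}, $\chi=\lim_kw_k/(w\Sigma_k)\leq1$. Therefore
\[
3\,\Pg(|\D|=n)\sim\big(1-(1-\rho)\chi\big)\,M_{n-1}(\sigma_1),
\]
and the first factor is at least $\rho$. All the expansions used are locally uniform in $p\neq1/2$. This proves the perimeter part of Theorem~\ref{thAll}(i).

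\subsection{Near criticality}

Let $\ms_\nu(\zeta)$ be the branch of
\begin{equation}\label{model}
\ms^3-3\nu\,\ms^2+4\nu_+^3=3\zeta
\end{equation}
that maps $(0,\infty)$ onto $(2\nu_+,\infty)$. As in Lemma~\ref{lemX}, it is analytic and non-zero on $\CC\setminus(-\infty,0]$, it preserves the upper half-plane, and its boundary values on $(-\infty,0)$ are not real. It satisfies $\ms_{\lambda\nu}(\lambda^3\zeta)=\lambda\,\ms_\nu(\zeta)$ for $\lambda>0$, and $\ms_\nu(\zeta)=(3\zeta)^{1/3}+O(|\nu|)$.

We apply Lemma~\ref{lemEdge} and~\eqref{modelbounds} to both colors. As $(\nu,t)\to(0,0)$, they give
\[
\sigma_1(b_1-t)\sim\frac{8\sqrt t}{\pi L^{3/2}},\qquad\varrho_1(b_1-t)=o(\sqrt t),\qquad
j(\bar b_1-t)\sim\mathsf j_\nu(t):=-\frac1\pi\Im\frac1{\ms_\nu(-t+i0)}>0.
\]
The Laplace transform of $\mathsf j_\nu$ at $N$ is the Hankel integral $\frac1{2\pi i}\int e^{N\zeta}d\zeta/\ms_\nu(\zeta)$. Substitute $\ms_\nu=v+\nu$. Then $\zeta=\frac13v^3-\nu^2v+\frac23|\nu|^3$ and $d\zeta/\ms_\nu=(v-\nu)\,dv$, so
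\[
\int_0^\infty e^{-Nt}\,\mathsf j_\nu(t)\,dt=\frac{e^{\frac23N|\nu|^3}}{2\pi i}\int_{\infty e^{-i\pi/3}}^{\infty e^{i\pi/3}}(v-\nu)\,e^{N(v^3/3-\nu^2v)}\,dv=N^{-2/3}\,\Psi(\nu N^{1/3}).
\]
In particular $\Psi>0$. The classical expansions of $\Ai$ and $\Ai'$ give $\Psi(\mu)\sim\sqrt{|\mu|/\pi}$ at $-\infty$ and $\Psi(\mu)\sim\mu^{-5/2}/(8\sqrt\pi)$ at $+\infty$. We may therefore replace $N=n/\rho$ by $n$ and neglect the stretched exponential errors, whatever the size of $\nu n^{1/3}$. Since $3\kappa=4\pi^{-1/2}L^{-3/2}$, we obtain
\begin{equation}\label{Mn}
M_n(\sigma_1)\sim3\kappa\,\rho^nn^{-7/6}\,\Psi(\nu n^{1/3}),\qquad M_n(\varrho_1)=o\big(M_n(\sigma_1)\big).
\end{equation}
This proves the perimeter part of Theorem~\ref{thAll}(ii). That of Theorem~\ref{thCrit} follows, because $\Psi(0)=3^{-1/3}/\Gamma(1/3)$ and $C_\partial=6\kappa\Psi(0)$.

For later use, we note that at $p=1/2$ the relation $S(\frac12+\zeta)\sim(3\zeta)^{1/3}$ gives
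\begin{equation}\label{critdens}
\varrho_1(\tfrac12-t)\sim\frac{3\sqrt3}{2\pi}(3t)^{2/3},\qquad j(\tfrac12-t)\sim\frac{\sqrt3}{2\pi}(3t)^{-1/3},\qquad
M_n(\varrho_1)\sim\frac{2\cdot3^{1/3}}{\Gamma(1/3)^2}\,n^{-4/3}.
\end{equation}

\section{The volume $|\Hl|$}\label{secVol}

Let $G(z)=\Eg[z^{|\Hl|};\,|\Hl|<\infty]$. For small $z>0$, we sum~\eqref{exact} over $n\geq2$. The terms in $\varrho_z$ telescope to $-M_1(\varrho_z)=-\int j=0$, leaving $G(z)=-\frac z3\int\sigma_z(x)J'(1-x)\,dx$. A change of variable and an integration by parts give
\begin{align}
G(z)&=-\frac{8z}{3\pi}\int_0^1\sqrt{t(1-t)}\;J'\big(1-b+t(b-a)\big)\,dt\label{G1}\\
&=\frac{4z}{3\pi(b-a)}\int_0^1\frac{1-2t}{\sqrt{t(1-t)}}\;J\big(1-b+t(b-a)\big)\,dt .\label{G2}
\end{align}

\subsection{Analytic continuation}

For complex $z$, we still write $a_z,b_z$ for the roots of $\Delta$. Let $D=\{|x|\leq b_1\}$ and $D'=\{|1-x|\leq\bar b_1\}$.

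\begin{lem}\label{lemCont}
Let $|z|\leq1$ and $(p,z)\neq(\frac12,1)$. The segment $[a_z,b_z]$ lies in $D\setminus D'$. Near such a point, \eqref{G1} extends $G$ to an analytic function of $(p,\delta)$.
\end{lem}

\begin{proof}
By Remark~\ref{rmkPos}, $|\Sigma_k(z)|\leq\Sigma_k(1)\leq b_1^k$. So $\Sigma$ is analytic outside $D$. It is singular at $a_z$ and $b_z$, which therefore lie in $D$. Likewise the roots of $\bar\Delta(1-x)$ lie in $D'$.

With $Y=3x-\frac32$, the equation $X(s)=x$ reads
\begin{equation}\label{cubic}
(1+\delta)s^3+Ys^2-3\delta s+(1-2\delta)\eps-Y=0 .
\end{equation}
Its discriminant is a polynomial in $(Y,p,\delta)$ with leading term $4Y^4$ in $Y$. It is a constant multiple of $\Delta(x)\bar\Delta(1-x)$: this holds for $0<z<1$ by Lemma~\ref{lemX}, hence for $|z|\leq1$.

By~\eqref{ab}, $D$ and $D'$ are disjoint when $p\neq1/2$. When $p=1/2$ they meet only at $x=1/2$, which is an extreme point of $D$. The discriminant there is $108(1+\delta)\delta^3$, which is non-zero for $z\neq1$. This proves the first assertion.

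The two monic factors of the discriminant are thus coprime, so they extend analytically in $(p,\delta)$. The extension of the first has its roots outside $D'$, so it coincides with $\Delta$ wherever $p$ is real and $|z|\leq1$. Finally, \eqref{G1} is symmetric in $(a,b)$ and analytic as long as $[a,b]$ avoids $D'$. It is therefore analytic in the coefficients of $\Delta$.
\end{proof}

We can now prove the volume part of Theorem~\ref{thAll}(i). Let $p\neq1/2$. By the lemma, $G$ is analytic in a slit disc $\{|z|<1+\eta\}\setminus[1,\infty)$ and has a convergent expansion in powers of $\sqrt{1-z}$, locally uniformly in $p$. The transfer theorem~\cite[Chapter VI]{FS} applies. At $\delta=0$ we have $\partial_\delta z=0$, and~\eqref{derivX} gives
\begin{equation}\label{linear}
\partial_\delta a=0,\qquad\partial_\delta b=\partial_\delta X(s_3)=-\tfrac23\max(\eps,0).
\end{equation}
By~\eqref{Winf}, $J''>0$ on $(\bar b_1,\infty)$, so~\eqref{G1} has a positive derivative in $b$. If $p>1/2$, the coefficient of $\sqrt{1-z}$ is therefore negative, and $\Pg(|\Hl|=n)\sim c_v(p)n^{-3/2}$.

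If $p<1/2$, this coefficient vanishes, and $\Pg(|\Hl|=n)=c_v(p)n^{-5/2}+O(n^{-7/2})$. Keeping only the term $k=l=2$ in~\eqref{sumkl} gives $\Pg(|\Hl|=n)\geq c\,[z^{n-2}]Z_2\geq c\,n^{-5/2}$. Hence $c_v(p)>0$.

\subsection{The critical singularity}

Let $\mathcal D_\nu=\{\Re\delta\geq0\}\cup\{|\delta|\leq\nu^2/4\}$ and $\lambda=|\nu|+|\delta|^{1/2}$. On $\mathcal D_\nu$ we have $\Re(\nu^2+\delta)\geq0$ and $|\nu^2+\delta|\geq c\lambda^2$. Recall $\gamma_\nu$ from~\eqref{defPsi}. It satisfies $\gamma_\nu(0)=\frac43|\nu|^3$ and $\gamma_\nu'(\delta)=\nu+\sqrt{\nu^2+\delta}$.

If $0<\arg\delta\leq\pi/2$, then $0<\arg\gamma_\nu'(\delta)<\pi/2$. For $\nu<0$, this is seen by writing $\gamma'_\nu(\delta)=\delta/(|\nu|+\sqrt{\nu^2+\delta})$. Integrating along $[0,\delta]$, we get $\Im\gamma_\nu(\delta)>0$ for such $\delta$. Moreover, $\gamma_\nu(\delta)>0$ for $\delta>0$, and $|\gamma_\nu(\delta)-\gamma_\nu(0)|\leq\frac34|\nu|^3$ for $|\delta|\leq\nu^2/4$. By homogeneity and compactness,
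\begin{equation}\label{dist}
\operatorname{dist}\big(\gamma_\nu(\delta),(-\infty,0]\big)\geq c\lambda^3\qquad\text{for }\delta\in\mathcal D_\nu .
\end{equation}
We may thus define
\begin{align}
\Gc_\nu(\delta)&=\frac\kappa{\sqrt\pi}\int_0^\infty\bigg(\frac1{(3\tau)^{1/3}}-\frac1{\ms_\nu(\gamma_\nu(\delta)+\tau)}\bigg)\frac{d\tau}{\sqrt\tau},\label{defG}\\
\Phi(\mu)&=\frac1\pi\int_0^\infty e^{-t}\,\Im\Gc_\mu\big(i\sqrt{t/3}\big)\,dt .\label{defPhi}
\end{align}
The integrand of~\eqref{defG} is $O(\tau^{-7/6})$ at infinity. The function $\Gc$ is jointly continuous, analytic in $\delta$, and $\Gc_{h\nu}(h^2\delta)=h^{1/2}\Gc_\nu(\delta)$ for $h>0$. Since $\ms_\nu$ preserves the upper half-plane, the integrand of~\eqref{defPhi} is positive. So $\Phi$ is continuous and positive.

\begin{prop}\label{propSing}
For $\lambda$ small enough, \eqref{G2} extends $G$ to a function of $\delta$ that is continuous on $\mathcal D_\nu$ and analytic in its interior. Uniformly as $\lambda\to0$,
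\[
G=1-\Gc_\nu(\delta)+o(\lambda^{1/2}).
\]
\end{prop}

\begin{proof}
The critical point $s_4$ is simple at $(\nu,\delta)=(0,0)$, so $a$ is analytic there. For $s=O(\lambda)$, we have $X'(s)=s^2+2\nu s-\delta+O(\lambda^4)$. The roots of this quadratic polynomial are at distance at least $c\lambda$ from each other. By Rouch\'e's theorem, $s_3$ continues to $\mathcal D_\nu$, with $s_3=-\nu+\sqrt{\nu^2+\delta}+O(\lambda^3)$. By~\eqref{derivX}, $\partial_\delta b=-\gamma_\nu'(\delta)+O(\lambda^3)$. Integrating along $[0,\delta]$ and using~\eqref{ab}, we find
\begin{equation}\label{gap}
1-b-\bar b_1=\gamma_\nu(\delta)+O(\lambda^5).
\end{equation}

Write $\mJ_\nu(\zeta)=J(\bar b_1+\zeta)$. In~\eqref{G2}, $\mJ_\nu$ is evaluated at a point
\[
\zeta_t=\gamma_\nu(\delta)+tL+O(\lambda^5+\lambda t).
\]
By~\eqref{dist}, this point is at distance at least $c(\lambda^3+t)$ from $(-\infty,0]$. This gives the continuation.

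Let $I(\nu,\delta)$ be the integral in~\eqref{G2}. Then
\[
I(0,0)-I(\nu,\delta)=\int_0^1\frac{1-2t}{\sqrt{t(1-t)}}\,\big[\mJ_0(tL)-\mJ_\nu(\zeta_t)\big]\,dt .
\]
Fix a large constant $K$. By Lemma~\ref{lemEdge}, the bracket is $O(t^{-1/3})$ for $t\leq K\lambda^3$. For $t\geq K\lambda^3$, it is
\[
O\big(\lambda t^{-2/3}+(\lambda^3+\lambda t)\,t^{-4/3}\big)=O(\lambda t^{-2/3}).
\]
The range $t\geq1/2$ thus contributes $O(\lambda)$. On the rest, put $tL=\lambda^3\tau$ and divide by $\lambda^{1/2}$. The integrand is then dominated by $C\min(\tau^{-5/6},\tau^{-7/6})$. Along any sequence for which $(\nu/\lambda,\delta/\lambda^2)$ converges, its pointwise limit is given by Lemma~\ref{lemEdge}(i).

The prefactor in~\eqref{G2} is $4/(3\pi L)+O(\lambda)$, and $4/(3\pi L^{3/2})=\kappa/\sqrt\pi$. Hence $G=G_0-\Gc_\nu(\delta)+o(\lambda^{1/2})$ for a constant $G_0$. Taking $\nu=0$ and $\delta\downarrow0$ shows that $G_0$ is the probability that the critical cluster is finite, which is $1$.
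\end{proof}

\subsection{Extraction of the coefficients}

To obtain an equivalent even when $|\nu|n^{1/4}\to\infty$, we need a relative estimate for the jump of $G$ across $[1,\infty)$.

\begin{lem}\label{lemJump}
As $(\nu,t)\to(0,0)$ with $t>0$, we have $\Im G(1+t+i0)\sim\Im\Gc_\nu(i\sqrt{t/3})$.
\end{lem}

\begin{proof}
At this point $\delta\sim-i\sqrt{t/3}$. We argue along subsequences. If $t/\nu^4$ is bounded below, then $\Im\Gc_\nu(i\sqrt{t/3})\geq c\lambda^{1/2}$ by homogeneity and compactness, and Proposition~\ref{propSing} suffices.

Suppose now that $t/\nu^4\to0$ and that $\nu$ has a constant sign $\pm$. Put $z=1-3\nu^4\omega^2$, with $\delta\sim\nu^2\omega$. By Proposition~\ref{propSing}, $|\nu|^{-1/2}(1-G)$ is a real power series in $\omega$ that converges to $\Gc_{\pm1}(\omega)$ uniformly on $|\omega|\leq1/5$. On the imaginary axis, only odd powers contribute to the imaginary part. Now
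\[
\gamma_1(\omega)=\tfrac43+2\omega+O(\omega^2),\qquad\gamma_{-1}(\omega)=\tfrac43+\tfrac14\omega^2-\tfrac1{24}\omega^3+O(\omega^4),
\]
and the integral~\eqref{defG} has a positive derivative with respect to $\gamma>0$. So the first non-zero odd term of $\Gc_1$ has order $1$, and that of $\Gc_{-1}$ has order $3$. For $\nu<0$, the linear term of $G$ vanishes exactly, by~\eqref{linear}. In both cases the two odd parts are equivalent as $(\nu,\omega)\to(0,0)$.
\end{proof}

The same expansions and homogeneity show that $\Phi(\mu)\sim c\,\mu^{-3/2}$ at $+\infty$ and $\Phi(\mu)\sim c\,|\mu|^{-11/2}$ at $-\infty$. In particular $n^{-9/8}\Phi(\nu n^{1/4})\geq c\,n^{-5/2}$.

By Lemma~\ref{lemCont} and Proposition~\ref{propSing}, for $p$ near $1/2$ the function $G$ is analytic and uniformly bounded in a slit disc of fixed radius $1+2\eta$. Cauchy's formula gives
\[
\Pg(|\Hl|=n)=\frac1\pi\int_0^\eta\frac{\Im G(1+t+i0)}{(1+t)^{n+1}}\,dt+O\big((1+\eta)^{-n}\big).
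\]
The range $t\geq n^{-2/3}$ contributes $O(e^{-cn^{1/3}})$. On the rest, we apply Lemma~\ref{lemJump} and obtain
\[
\Pg(|\Hl|=n)\sim\frac1\pi\int_0^\infty e^{-nt}\,\Im\Gc_\nu\big(i\sqrt{t/3}\big)\,dt=n^{-9/8}\,\Phi(\nu n^{1/4}).
\]
This completes the proof of Theorem~\ref{thAll}(ii).

For $\nu=0$, \eqref{defG} is a beta integral, equal to $C_\partial\,\Gamma(5/6)\,\gamma_0(\delta)^{1/6}$. Since $\gamma_0(\sqrt{u/3})=2\cdot3^{-7/4}u^{3/4}$, we get
\[
\Phi(0)=\frac{C_\partial\,\Gamma(5/6)\,(2\cdot3^{-7/4})^{1/6}}{8\,\Gamma(7/8)}=\frac{C_v}8,
\]
which is the volume estimate of Theorem~\ref{thCrit}.

\section{Proof of the remaining results}\label{secRest}

\subsection{The volume given the perimeter}

\begin{proof}[Proof of Theorem~\ref{thAll}(iii)]
Take $z=\exp(-un^{-4/3})$. By~\eqref{Winf}, $M_n(\varrho_z)=\frac{81}{2w}\sum_k\binom nkw_kw^\infty_{n-k}$ is a power series in $z$ with non-negative coefficients. So $0\leq M_n(\varrho_z)\leq M_n(\varrho_1)$, and these terms are negligible in~\eqref{exact} by~\eqref{Mn}. The proof of~\eqref{Mn} applies to $\sigma_z$, with $b_z$ in place of $b_1$. It gives
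\[
\frac{M_n(\sigma_z)}{M_n(\sigma_1)}\sim\Big(\frac{b_z+\bar b_1}{b_1+\bar b_1}\Big)^n .
\]
By~\eqref{gap}, this tends to $\exp(\gamma_\mu(0)-\gamma_\mu(\sqrt{u/3}))$.
\end{proof}

\begin{proof}[Proof of~\eqref{LLT}]
Let $p=1/2$. We have just shown that the conditional law of $|\Hl|/n^{4/3}$ converges to the one with density $f_{3/4}$. By Fourier inversion, it suffices to show that the characteristic functions converge in $L^1([-\pi n^{4/3},\pi n^{4/3}])$. We regard~\eqref{exact} as an identity of power series and take $z=e^{i\phi}$ with $0<|\phi|\leq\pi$.

Order the roots so that $\Re a_z\leq\Re b_z$. For some $c>0$, we have $\Re a_z\leq\frac12-c$, and both roots lie in
\[
K_\phi=\big\{x:\ |x|\leq\tfrac12,\ \Re x\leq\tfrac12-c|\phi|^{3/4}\big\}.
\]
This follows from~\eqref{gap} for small $\phi$, and from Lemma~\ref{lemCont} and compactness otherwise. For $|x|\leq\frac12$ and $y\in[\bar a_1,\frac12]$, the sum $x+y$ lies in the disc with diameter $[-\sqrt3/2,1]$. Hence $|x+y|\leq\exp(-c(1-\Re x-y))$. Putting $x=b_z-t(b_z-a_z)$ and using $|j(\frac12-t')|\leq Ct'^{-1/3}$, we get
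\[
|M_n(\sigma_z)|\leq Cn^{-7/6}\,e^{-cn|\phi|^{3/4}} .
\]
So dominated convergence applies to the first term of~\eqref{exact}.

The function $W_z$ is analytic for $|x|>\frac12$. It continues to the convex set $\{|x|\leq\frac12\}\setminus K_\phi$, where the discriminant of~\eqref{cubic} does not vanish. It is uniformly bounded for $|x|\leq1$, as the roots of~\eqref{cubic} are. Writing $w_k$ as a contour integral around $K_\phi$, and using also~\eqref{critdens}, we find
\[
|M_n(\varrho_z)|\leq C\min\big(n^{-4/3},\,n\,e^{-cn|\phi|^{3/4}}\big).
\]
The other two terms of~\eqref{exact} therefore contribute $O(n^{-1/6}\log^{4/3}n)$ to the $L^1$ norm.
\end{proof}

\subsection{Proof of Theorem~\ref{thHalf}}

Here $p=1/2$, so bars can be dropped. We use two properties of the UIHPT~\cite{Ang05,AC}. The cluster is almost surely finite. Also, take a triangulated polygon to be glued along $i$ given consecutive boundary edges, with $i'$ other sides and with $v$ vertices off the boundary line. It appears with probability $g^v9^{i'-i}$.
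\medskip

\textbf{\textit{The exact law.}} If $|\D|=n+1$, the interface is a strip of $n$ triangles joining the two boundary edges at the root vertex. On one side lies a red disc, rooted at the root vertex. The blue side has one infinite block, with at least one edge facing the strip. This block is linked to each of the two boundary neighbors of the root vertex by a chain, possibly empty, of finite blocks lying along the line. A finite blue disc is grafted at every vertex of the resulting path facing the strip.

Take $z=1$ on the blue side, so that $w=1/27$, and give a weight $1/y$ to each edge side facing the strip. With $W=W(y)$, a block of a chain has weight
\[
\Lambda=\frac1w\sum_{i,i'\geq1}Z_{i+i'}\,9^{-i}\,W^{i'}=1-\frac{W\,(y-\frac12)}{w\,(1-9W)} .
\]
The factor $1/w$ appears because vertices on the line carry no weight. The second equality uses~\eqref{blocks} at $y$ and at $1/2$, where $W=1/9$. The two boundary edges at the root vertex contribute $9^{-2}$. So the series that replaces~\eqref{Winf} is
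\[
\frac1{81}\cdot\frac Ww\cdot\frac1{(1-\Lambda)^2}\cdot\frac{9W}{w(1-9W)}=\frac{1-9W}{9(y-\frac12)^2}=-\Big(\frac1S+\frac S3\Big)' .
\]
Define $j^+$ and $M_n^+$ as before, with $1/S+S/3$ in place of $J$. Summing over the red disc and the strip gives
\[
\Eg^+\big[z^{|\Hl|};\,|\D|=n+1\big]=z\,M_n^+(\varrho_z).
\]
Since $j^+\sim j$ at $1/2$, the perimeter estimate follows from the computation~\eqref{critdens}.
\medskip

\textbf{\textit{The volume.}} Summing over $n$, we get
\[
G^+(z):=\Eg^+\big[z^{|\Hl|}\big]=27\int_0^LR_z(t)\,j^+(\tfrac12-t)\,dt,\qquad
R_z(t)=-W_z'(\tfrac12+t)=\frac{2(1+\delta)^2S}{9X'(S)},
\]
where $S$ now solves $(1+\delta)S^3-3\delta S=3t(1-S^2)$.

Let $|z|=1$ and $(t,z)\neq(0,1)$. Then $S$ is a simple root. This is clear for $t=0$. For $t>0$, the equation expresses $S$ rationally in terms of $t$ and $W_z(\frac12+t)$, so $S$ is locally an analytic inverse of $X$. By the implicit function theorem, $G^+$ continues analytically across the unit circle, except at $z=1$.

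For small $t\geq0$ and small $\delta$ with $\Re\delta\geq0$, we compare $S$ with the root
\[
s=2\sqrt\delta\,\cos\Big(\tfrac13\arccos\frac{3t}{2\delta^{3/2}}\Big)\qquad\text{of}\qquad s^3-3\delta s=3t .
\]
The function $\cos(\frac13\arccos\cdot)$ is analytic and non-zero off $(-\infty,-1]$, so this root is simple and non-zero for $(t,\delta)\neq(0,0)$. Put $\ell=t^{1/3}+|\delta|^{1/2}$. After rescaling by $\ell$, the two cubic equations differ by $O(\ell^2)$. Hence $S$ continues to these values of $\delta$, and $S\sim s$ as $\ell\to0$. Uniformly for $t\in[0,L]$, we thus have $|S|\asymp\ell$ and $|X'(S)|\asymp\ell^2$.

It follows that $R_z=O(\ell^{-1})$, $\partial_\delta S=O(\ell^{-1})$ and $\partial_\delta R_z=O(\ell^{-3})$. So $|R_z(t)-R_1(t)|\leq C\min(t^{-1/3},|\delta|/t)$. Since $G^+(1)=1$, dominated convergence on the scale $t\asymp|\delta|^{3/2}$ yields
\[
1-G^+(z)=\frac{3\sqrt3}\pi\int_0^\infty\Big(\frac1{(3t)^{1/3}}-\frac s{s^2-\delta}\Big)\frac{dt}{(3t)^{1/3}}+o(|\delta|^{1/2}).
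\]
The integral is analytic in $\delta$. For $\delta>0$, the substitution $dt=(s^2-\delta)\,ds$ shows that it equals
\[
\lim_{T\to\infty}\Big(T-\int_{\sqrt{3\delta}}^T\frac{ds}{(1-3\delta/s^2)^{1/3}}\Big)=\sqrt{3\pi\delta}\;\frac{\Gamma(2/3)}{\Gamma(1/6)} .
\]
Thus, in a slit neighborhood of $1$,
\[
1-G^+(z)\sim\frac{3^{7/4}\,\Gamma(2/3)}{\sqrt\pi\,\Gamma(1/6)}\,(1-z)^{1/4},
\]
and the transfer theorem concludes the proof.\qed

\section*{Appendix}
\setcounter{subsection}{0}
\setcounter{theo}{0}
\renewcommand{\thesubsection}{\Alph{subsection}}
\renewcommand{\thetheo}{\Alph{subsection}.\arabic{theo}}

\subsection{Estimates near the end of the cut}

Here $z=1$. By~\eqref{ab}, the number $s=\bar S(\bar b_1+\zeta)$ solves
\begin{equation}\label{edgeeq}
3\zeta(1-s^2)=\begin{cases}(s-2\nu)^2(s+\nu)&\text{if }\nu\geq0,\\ s^2(s-\eps)&\text{if }\nu\leq0.\end{cases}
\end{equation}
Dropping the factor $1-s^2$ and replacing $\eps$ by $3\nu$ gives~\eqref{model}. Put $\ell=|\nu|+|\zeta|^{1/3}$. Homogeneity, compactness and the square-root behavior of $\ms_{\pm1}$ at $0$ give
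\begin{equation}\label{modelbounds}
c\sqrt{|\zeta|/\ell}\leq|\ms_\nu(\zeta)|\leq C\ell,\qquad|\Im\ms_\nu(\zeta)|\leq C\sqrt{|\zeta|/\ell}.
\end{equation}
On the negative axis, we take boundary values from above. Recall that $\mJ_\nu(\zeta)=J(\bar b_1+\zeta)$.

\begin{lem}\label{lemEdge}
\begin{enumerate}
\item[(i)] As $(\nu,\zeta)\to(0,0)$ with $\zeta\neq0$, we have $\bar S(\bar b_1+\zeta)\sim\ms_\nu(\zeta)$. If $\zeta<0$, the imaginary parts are also equivalent.
\item[(ii)] There is $K_0$ such that, for $|\arg\zeta|\leq\pi/4$ and $K_0|\nu|^3\leq|\zeta|\leq1$,
\[
|\mJ_\nu(\zeta)-\mJ_0(\zeta)|\leq C|\nu|\,|\zeta|^{-2/3}\qquad\text{and}\qquad|\mJ_0'(\zeta)|\leq C|\zeta|^{-4/3}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We may assume that $\Im\zeta\geq0$, $\nu/\ell\to\nu'$ and $\zeta/\ell^3\to\zeta'$. The function $h(\xi)=\ell^{-1}\bar S(\bar b_1+\ell^3\xi)$ solves a monic cubic equation that converges to the one defining $\ms_{\nu'}(\xi)$. For $\xi>0$ we have $h(\xi)>2\nu_+/\ell$, so $h(\xi)\to\ms_{\nu'}(\xi)$. On the closed upper half-plane minus $0$, $\ms_{\nu'}$ is a simple root and $h$ is continuous. By connectedness, the convergence holds locally uniformly on this set. This settles the case $\zeta'\neq0$.

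If $\zeta'=0$, then $\nu'=\pm1$. After rescaling, both~\eqref{edgeeq} and~\eqref{model} take the form
\[
(h-2\nu_+/\ell)\,k(h)=\sqrt{3\xi}.
\]
In both cases $k$ is real analytic near $2\nu'_+$, and the two functions $k$ have the same non-vanishing limit. By inversion, $h-2\nu_+/\ell$ is in both cases a real power series in $\sqrt\xi$ without constant term, bounded on a fixed disc. The two linear coefficients have the same non-zero limit. Both assertions follow.

(ii) Put $\eta=(3\zeta)^{1/3}$ and $s=\eta h$. Then~\eqref{edgeeq} becomes $h^3+\eta^2h^2-1=0$, up to a perturbation $O(|\nu/\eta|)$ of its coefficients. For $\nu=0$, the root $h=\bar S(\frac12+\zeta)/\eta$ is simple and non-zero on the compact sector described by $\eta$. This includes $\eta=0$, where $h=1$. By the implicit function theorem, $h$ has a bounded derivative in $\eta$, and the perturbation moves it by $O(|\nu/\eta|)$ once $K_0$ is large. The perturbed root is the right one, since $\bar S(\bar b_1+\zeta)$ is continuous in $\nu$. Both bounds now follow from $\mJ_\nu=\eta h+1/(\eta h)$.
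\end{proof}

\begin{thebibliography}{BCM19}

\bibitem[AM22]{AM} M.~Albenque and L.~M\'enard. Geometric properties of spin clusters in random triangulations coupled with an Ising model. arXiv:2201.11922, 2022.

\bibitem[Ang03]{Ang03} O.~Angel. Growth and percolation on the uniform infinite planar triangulation. \emph{Geom. Funct. Anal.} 13, 2003.

\bibitem[Ang05]{Ang05} O.~Angel. Scaling of percolation on infinite planar maps, I. arXiv:math/0501006, 2005.

\bibitem[AC15]{AC} O.~Angel and N.~Curien. Percolations on random maps I: half-plane models. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 51, 2015.

\bibitem[AS03]{AS} O.~Angel and O.~Schramm. Uniform infinite planar triangulations. \emph{Comm. Math. Phys.} 241, 2003.

\bibitem[BCM19]{BCM} O.~Bernardi, N.~Curien and G.~Miermont. A Boltzmann approach to percolation on random triangulations. \emph{Canad. J. Math.} 71, 2019.

\bibitem[BBG12]{BBG} G.~Borot, J.~Bouttier and E.~Guitter. A recursive approach to the $O(n)$ model on random maps via nested loops. \emph{J. Phys. A} 45, 2012.

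\bibitem[Bro65]{Bro} W.~G.~Brown. On the existence of square roots in certain rings of power series. \emph{Math. Ann.} 158, 1965.

\bibitem[CK15]{CK} N.~Curien and I.~Kortchemski. Percolation on random triangulations and stable looptrees. \emph{Probab. Theory Related Fields} 163, 2015.

\bibitem[FS09]{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem[GMS17]{GMS} M.~Gorny, \'E.~Maurel-Segala and A.~Singh. The geometry of a critical percolation cluster on the UIPT. arXiv:1701.01667, 2017.

\bibitem[M\'en22]{Men} L.~M\'enard. Percolation probability and critical exponents for site percolation on the UIPT. arXiv:2201.11920, 2022.

\end{thebibliography}

\end{document}
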